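\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand\B{\mathcal{B}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\T{\mathcal{T}}
\newcommand\U{\mathcal{U}}
\newcommand\I{\mathbb{I}}
\newcommand\sL{\mathscr{L}}
\newcommand\sN{\mathscr{N}}
\newcommand\sP{\mathscr{P}}
\newcommand\sR{\mathscr{R}}
\newcommand\one{\mathbf{1}}
\newcommand\onebar{\overline{\mathbf{1}}}
\newcommand\rk{\mathrm{rk}}
\newcommand\pf{\mathrm{pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{openproblem}{Open Problem}

\title{On the Temperature Theory of Mis\`ere Partizan Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the mean value theorem of normal play has a counterpart in mis\`ere play. To every dead-ending game, and more generally to every blocking game, we attach two normal-play games, its \emph{lower} and \emph{upper sides}. The sides are additive modulo infinitesimals, and they bound the mis\`ere outcome from below and above. Each bound is attained after adding a single end whose own sides are zero. A large mis\`ere sum can therefore be analyzed one component at a time, by ordinary thermography.

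We will show that the sides are complete invariants for the strongness of sums, and we will determine exactly which pairs of sides occur. For $\sP$-free games the two sides coincide, and mis\`ere play reduces entirely to normal play.

Finally, we use the sides to eliminate the proviso from the comparison of blocking games. We also identify the largest universe to which the theory extends. It strictly contains the blocking universe, and its invertible subgroup is a direct factor.
\end{abstract}

\section{Introduction}

Sums of partizan games in mis\`ere play are usually studied relative to a restricted set of games. Write $o(G)$ for the mis\`ere outcome of a short game~$G$, and $\overline{G}$ for its conjugate. For a set $\mathcal{A}$ of games, put
\[
G \geq_\mathcal{A} H \quad\text{if}\quad o(G+K) \geq o(H+K) \quad\text{for all}\quad K \in \mathcal{A},
\]
and let $\equiv_\mathcal{A}$ be the associated equivalence. A \textbf{universe} is a set of games closed under options, sums, conjugates, and the formation of games from two nonempty finite sets of options. A \textbf{Left end} is a game in which Left has no move; \textbf{Right ends} are defined likewise.

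\begin{definition}[Santos; see \cite{Sie25}]
A Left end $G$ is \textbf{blocked} if every $G^R$ either is a blocked Left end or has one as a Left option. Blocked Right ends are defined symmetrically. A game is \textbf{blocking} if all the ends among its subpositions are blocked. The universe of blocking games is denoted by~$\B$.
\end{definition}

The universe $\B$ contains the universe $\E$ of \textbf{dead-ending} games, those in which a player who has no move never regains one. So it includes all positions of \textsc{Domineering}, \textsc{Hackenbush} and \textsc{Cutcake}, and all dicots.

Siegel \cite{Sie25} proved that simplest forms exist modulo every universe. He also found them to be enormous, with millions of edges for $2 \times 10$ \textsc{Domineering}, and he doubted that they would shed much light on particular games. In normal play there is a remedy for complicated values. The theory of Milnor \cite{Mil53}, Hanner \cite{Han59} and Conway summarizes each component by a mean and a temperature, and these predict the result of any sum up to a bounded error. This suggests three questions about mis\`ere play:
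\begin{enumerate}
\item[(A)] Are there additive, group-valued invariants that predict the winner of a sum?
\item[(B)] If so, exactly what information do they carry?
\item[(C)] For which games do they exist?
\end{enumerate}

We will answer all three. The invariants are normal-play games $X$ with integer stops $L(X) \geq R(X)$; we call them \textbf{integral}, and define them in Section~\ref{section:preliminaries}. Write $X \gtrsim Y$ if $R(X-Y) \geq 0$, and $X \approx Y$ if $X-Y$ is infinitesimal. Put
\[
\omega(X) = \begin{cases}
\sL & \text{if $R(X) \geq 1$};\\
\sR & \text{if $L(X) \leq -1$};\\
\sN & \text{otherwise}.
\end{cases}
\]

\begin{theorem}[Sides Theorem]
\label{theorem:main}
There is a universe $\T \supsetneq \B$, and a recursion assigning integral games $G^\flat$ and $G^\sharp$ to each $G \in \T$, with the following properties.
\begin{enumerate}
\item[(a)] $(G+H)^\flat \approx G^\flat + H^\flat$ and $(G+H)^\sharp \approx G^\sharp + H^\sharp$.
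\item[(b)] $\omega(G^\flat) \leq o(G) \leq \omega(G^\sharp)$.
\item[(c)] There are Left ends $W_n \in \B$ with $W_n^\flat = W_n^\sharp = 0$ such that, whenever $n$ exceeds the height of~$G$,
\[
o(G + W_n) = \omega(G^\flat) \qquad\text{and}\qquad o(G + \overline{W_n}) = \omega(G^\sharp).
\]
\item[(d)] $G^\flat \lesssim G^\sharp$. Up to $\approx$, every pair of integral games $X \lesssim Y$ arises in this way from a dead-ending game.
\end{enumerate}
The assignment cannot be extended to any larger universe so as to satisfy (a) and~(c).
\end{theorem}

We call $G^\flat$ and $G^\sharp$ the \textbf{sides} of~$G$. The paper has two main parts:
\begin{itemize}
\item Sections \ref{section:sides} and \ref{section:outcomes} define the sides and prove (a)--(d). They yield a mis\`ere Mean Value Theorem (Theorem~\ref{theorem:mean}), and they show that the sides are complete invariants for the strongness of sums (Corollary~\ref{corollary:strong}). A game is \textbf{$\sP$-free} if none of its subpositions is a $\sP$-position. We will see that the mis\`ere quotient of the $\sP$-free games \emph{is} the ordered group of integral games modulo infinitesimals (Corollary~\ref{corollary:pfree}).

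\item Section \ref{section:structure} concerns the full order relation. We replace the proviso by two normal-play inequalities, embed the monoid of $\T$ in an explicit ordered group, and split off its invertible subgroup. We then prove that $\T$ is maximal. This also shows that $\B$ is not maximal among universes whose $\sP$-free games are invertible, which answers a question of Davies, Miller and Milley \cite[Open Problem 5.4]{DMM}.
\end{itemize}
Section~\ref{section:examples} works an example, and Section~\ref{section:next} describes the limits of the theory.

\section{Background and Preliminaries}
\label{section:preliminaries}

A game $G$ is \textbf{Left $\U$-strong} if Left wins $G+K$ moving first for every Left end $K \in \U$; \textbf{Right $\U$-strong} is symmetric. We will use one theorem from the mis\`ere literature.

\begin{theorem}[Larsson--Nowakowski--Santos \cite{LNS}; see also \cite{Sie25}]
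\label{theorem:lns}
For a universe $\U$ and any games $G$ and $H$, we have $G \geq_\U H$ if and only if:
\begin{enumerate}
\item[(a)] each $G^R$ satisfies $G^R \geq_\U H^R$ for some $H^R$, or $G^{RL} \geq_\U H$ for some $G^{RL}$;
\item[(b)] each $H^L$ satisfies $G^L \geq_\U H^L$ for some $G^L$, or $G \geq_\U H^{LR}$ for some $H^{LR}$;
\item[(c)] $G$ is Left $\U$-strong whenever $H$ is a Left end;
\item[(d)] $H$ is Right $\U$-strong whenever $G$ is a Right end.
\end{enumerate}
\end{theorem}

Conditions (a)--(b) are called \textbf{maintenance}, and (c)--(d) the \textbf{proviso}. Davies and Milley \cite{DM} made the theorem effective for $\B$ by giving a recursive test for strongness. That test is applied to a sum as a whole, whereas the sides are computed from the summands separately.

The closest mis\`ere precedents concern $\sP$-free games. Milley and Renault solved sums of dead ends by counting moves \cite{MR13}. They later introduced \emph{tipping points}, and used them to show that the invertible games of $\E$ are the $\sP$-free ones \cite{MR22}. This was extended to $\B$ in \cite{DM} and \cite{DMM}. Most recently, Huntemann, Maciosowski and Milley \cite{HMM} found a comparison test and canonical forms modulo the $\sP$-free blocking games, and showed that the ends there are equal to integers.

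The idea of describing a game by two normal-play games comes from the onside and offside of loopy games \cite{BCG}. Our closest model is Johnson's theory of well-tempered scoring games \cite{Joh}, where a cold position is replaced by one or the other of its stops, and where all ordered pairs of sides occur. Testing a game against a supply of waiting moves is also an established device, both in scoring play \cite{LNNS} and in mis\`ere play \cite{LMNRS}. The new ingredient here is the rule for cold positions in Definition~\ref{definition:sides}, which makes the resulting values additive.

\subsection*{Stops}

The letters $G,H,K$ denote mis\`ere games, and $\rk(G)$ is the height of the tree of~$G$. We write $\mathbf{n}$ for the game in which Left has $n$ consecutive moves and Right has none. The smallest universe containing $\onebar$ is denoted by $\D(\onebar)$; it is contained in~$\E$.

The letters $X,Y,Z$ denote short normal-play games, and plain integers have their normal-play meaning. We need the following standard facts \cite[Section II.3]{Sie13}, together with their mirror images. Here $z$ is a number.
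\begin{enumerate}
\item[(S1)] $L(z) = R(z) = z$. If $X$ is not equal to a number, then $L(X) = \max R(X^L)$ in any form of~$X$. Always $L(X) \geq R(X)$.
\item[(S2)] If $X \not\geq z$, then $R(X) \leq z$. In particular, $R(X^L - X) \leq 0$.
\item[(S3)] $R(X) + R(Y) \leq R(X+Y) \leq R(X) + L(Y) \leq L(X+Y)$.
\item[(S4)] If $X$ is not equal to a number, then $X + z = \{X^L + z \mid X^R + z\}$.
\end{enumerate}
By (S3), the relation $\gtrsim$ is a preorder compatible with addition, and both stops are monotone with respect to it. The associated equivalence is~$\approx$.

Call a form $Z$ \textbf{regular} if $L(Z) = \max R(Z^L)$ and $R(Z) = \min L(Z^R)$. Call it \textbf{hot} if both players have options and $\max R(Z^L) > \min L(Z^R)$. By (S2), a hot form is not equal to a number, so it is regular.

\begin{lemma}
\label{lemma:regular}
If $X$ is hot and $Y$ is any form, then the form $X+Y$ is regular.
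\end{lemma}

\begin{proof}
By (S1) we may assume that $X+Y$ equals a number~$z$. Every Left option has Right stop at most~$z$, by~(S2). Choose $X^L$ with $R(X^L) = L(X)$. Then
\[
R(X^L + Y) = z + R(X^L - X) \geq z + R(X^L) - L(X) = z.
\]
The argument for Right is symmetric.
\end{proof}

The next lemma is a gift horse principle modulo infinitesimals (cf.~\cite{GS}).

\begin{lemma}
\label{lemma:gift}
Let $Z$ be a regular form, and let $\mathscr{A}$ and $\mathscr{B}$ be finite sets of games. Suppose that each $Z^L$ is $\approx$ a member of~$\mathscr{A}$, that each $Z^R$ is $\approx$ a member of~$\mathscr{B}$, and that
\[
R(A - Z) \leq 0 \leq L(B - Z) \qquad\text{for all } A \in \mathscr{A},\ B \in \mathscr{B}.
\]
Then $\max R(A) = L(Z)$ and $\min L(B) = R(Z)$. If moreover $L(Z) > R(Z)$, then $\{\mathscr{A} \mid \mathscr{B}\} \approx Z$.
\end{lemma}

\begin{proof}
Regularity gives $\max R(A) \geq L(Z)$, while $R(A) \leq R(A-Z) + L(Z) \leq L(Z)$ by~(S3). The same argument applies to~$\mathscr{B}$.

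If $L(Z) > R(Z)$, then $Z' = \{\mathscr{A} \mid \mathscr{B}\}$ is hot, so $Z' - Z$ is regular. Its Right options are of the form $B - Z$, or of the form $Z' - Z^L \approx Z' - A$. The former have nonnegative Left stop by hypothesis, and the latter by~(S2). Hence $R(Z'-Z) \geq 0$, and by symmetry $L(Z'-Z) \leq 0$.
\end{proof}

\begin{definition}
A game is \textbf{integral} if it is an integer, or else a hot form all of whose options are integral. The set of integral games modulo $\approx$ is denoted by~$\I$.
\end{definition}

Integral games have integer stops. By (S4), an integer translate of an integral game is integral, with a tree of the same shape.

\section{The Sides of a Mis\`ere Game}
\label{section:sides}

In mis\`ere play, each player wants to run out of moves first. So let us keep score by the number of moves Right will have to make, minus the number Left will have to make. When both players are eager to move, this behaves like a hot game in normal play. The difficulty lies in the cold positions, where neither player wants to move.

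\begin{definition}
\label{definition:sides}
The \textbf{lower side} $G^\flat$ of an arbitrary game $G$ is defined recursively. Put
\[
\alpha(G) = \max_{G^L} R\big((G^L)^\flat\big) - 1, \qquad \beta(G) = \min_{G^R} L\big((G^R)^\flat\big) + 1,
\]
where $\alpha = -\infty$ for a Left end and $\beta = +\infty$ for a Right end. Set $0^\flat = 0$, and for nonzero~$G$ set
\[
G^\flat = \begin{cases}
\big\{(G^L)^\flat - 1 \bigm| (G^R)^\flat + 1\big\} & \text{if $\alpha > \beta$};\\
\beta & \text{if $G$ is a Left end, or $0 \leq \alpha \leq \beta < \infty$};\\
\alpha & \text{otherwise}.
\end{cases}
\]
The \textbf{upper side} is $G^\sharp = -(\overline{G})^\flat$.
\end{definition}

Both sides are integral. The upper side obeys the same recursion, with upper sides used throughout, except in one case. If $G$ is not an end and $\alpha \leq \beta$, then $G^\sharp = \alpha$ when $\beta \leq 0$, and $G^\sharp = \beta$ otherwise.

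Thus a cold position takes the endpoint of $[\alpha,\beta]$ that is \emph{farther} from zero, in contrast to the simplicity rule. If the interval straddles zero, each side takes one endpoint. The reason is that a positive score can be offset only by giving Left extra moves elsewhere. She can use those moves to wait, so it is Right who must move first in the cold position.

For example, $\mathbf{n}$ has both sides equal to $-n$; the game $*$ has sides $-1$ and~$1$; and $\{\overline{\mathbf{3}} \mid \overline{\mathbf{9}}\}$ has both sides equal to~$10$.

\subsection*{Temperate Games}

\begin{definition}
A game is \textbf{temperate} if both sides of every Left end among its subpositions are $\geq 0$, and both sides of every Right end among its subpositions are $\leq 0$. The set of temperate games is denoted by~$\T$.
\end{definition}

\begin{proposition}
$\B \subsetneq \T$.
\end{proposition}

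\begin{proof}
Every game satisfies $L(G^\flat) \geq \alpha(G)$ and $R(G^\flat) \leq \beta(G)$. We show by induction that a blocked Left end $G$ has $G^\flat \geq 0$. Each $G^R$ either is a blocked Left end or has one as a Left option. In either case $L((G^R)^\flat) \geq -1$, so $\beta(G) \geq 0$. In the same way, a blocked Right end has $G^\flat \leq 0$. Conjugation gives the statements for upper sides.

Finally, $\{\cdot \mid \mathbf{2} + \onebar\}$ is not blocked. It is temperate, since its option is dead-ending and has both sides equal to~$-1$.
\end{proof}

The integer cases of Definition~\ref{definition:sides} have the following useful description.

\begin{lemma}
\label{lemma:cold}
For a game $G$ and an integer~$x$, consider the conditions:
\begin{enumerate}
\item[(i)] $\alpha(G) \leq x \leq \beta(G)$.
\item[(ii)] If $x < 0$, then $\alpha(G) = x$.
\item[(iii)] If $x \geq 0$, then $\alpha(G) \geq 0$ unless $G$ is a Left end; and $\beta(G) = x$ unless $G$ is a Right end, in which case $x = 0$.
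\end{enumerate}
If they hold, then $G^\flat = x$. Conversely, they hold if $G \in \T$ and $G^\flat = x$.
\end{lemma}

\begin{proof}
If $G$ is the empty game, the conditions say that $x = 0$. If $G$ is a nonzero Left end, they say that $x = \beta \geq 0$. If $G$ is a nonzero Right end, they say that $x = \alpha \leq 0$. Otherwise, they say that $\alpha \leq \beta$, and that either $x = \alpha < 0$, or $\alpha \geq 0$ and $x = \beta$.
\end{proof}

\subsection*{Addition}

\begin{theorem}
\label{theorem:additive}
If $G,H \in \T$, then $(G+H)^\flat \approx G^\flat + H^\flat$ and $(G+H)^\sharp \approx G^\sharp + H^\sharp$.
\end{theorem}

\begin{proof}
Since $\T$ is closed under conjugation, it suffices to treat lower sides. Put $X = G^\flat$ and $Y = H^\flat$. Let $\mathscr{A}$ consist of the games $K^\flat - 1$, with $K$ a Left option of $G+H$, and let $\mathscr{B}$ consist of the games $K^\flat + 1$, with $K$ a Right option. By induction, the members of these sets are, up to~$\approx$,
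\begin{align*}
\mathscr{A}:&\quad \big((G^L)^\flat - 1\big) + Y, \quad X + \big((H^L)^\flat - 1\big);\\
\mathscr{B}:&\quad \big((G^R)^\flat + 1\big) + Y, \quad X + \big((H^R)^\flat + 1\big).
\end{align*}
Write $\alpha = \alpha(G+H)$ and $\beta = \beta(G+H)$.

\medskip\noindent\emph{Case 1}: $X = x$ and $Y = y$ are integers. Then
\[
\alpha = \max\big(\alpha(G) + y,\ x + \alpha(H)\big), \qquad \beta = \min\big(\beta(G) + y,\ x + \beta(H)\big).
\]
We verify the conditions of Lemma~\ref{lemma:cold} for $G+H$ and $z = x+y$, using those for $G$ and~$H$. Condition (i) is immediate. If one of $x,y$ is negative, then $\alpha = z$; this gives~(ii). If one of them is positive, then $\beta = z$. These two observations give (iii) when $x$ and $y$ have opposite signs.

It remains to check (iii) when $x,y \geq 0$. If one summand, say~$G$, is not a Left end, then $\alpha \geq \alpha(G) + y \geq 0$. If one summand, say~$G$, is not a Right end, then $\beta(G) + y = z$, so $\beta = z$. If both are Right ends, then $x = y = 0$.

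\medskip\noindent\emph{Case 2}: At least one of $X,Y$ is hot. Let $Z$ be the form of $X+Y$ whose options are the moves in the hot summands. It is regular, by Lemma~\ref{lemma:regular} if both summands are hot, and by (S4) if only one is. Each $Z^L$ is $\approx$ a member of~$\mathscr{A}$, and that member satisfies $R(A-Z) \leq 0$ by~(S2). Any other $A \in \mathscr{A}$ comes from a summand whose lower side is an integer, say $X = x$. Then
\[
R(A - Z) = R\big((G^L)^\flat\big) - 1 - x \leq \alpha(G) - x \leq 0.
\]
The same holds symmetrically for~$\mathscr{B}$. So Lemma~\ref{lemma:gift} applies, and gives $\alpha = L(Z) \geq R(Z) = \beta$.

If $\alpha > \beta$, then $(G+H)^\flat = \{\mathscr{A} \mid \mathscr{B}\} \approx Z$. If $\alpha = \beta$, then $(G+H)^\flat = \alpha$, and $Z \approx \alpha$ because both stops of $Z$ equal~$\alpha$.
\end{proof}

\begin{corollary}
$\T$ is a universe.
\end{corollary}

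\begin{proof}
A sum is a Left end only if both summands are, and likewise for Right ends. So Theorem~\ref{theorem:additive} gives closure under sums. The other closure properties are clear from the definition.
\end{proof}

Every integral game is a side. For integers $n \geq 0$, put $K(n) = \overline{\mathbf{n}}$ and $K(-n) = \mathbf{n}$. For hot integral~$X$, put
\[
K(X) = \big\{K(X^L + 1) \bigm| K(X^R - 1)\big\}.
\]
Then $K(X) \in \D(\onebar)$, and an immediate induction gives
\[
K(X)^\flat = K(X)^\sharp = X.
\]
By Theorem~\ref{theorem:additive}, it follows that a sum of integral games is $\approx$ an integral game. So $\I$ is a partially ordered abelian group, and $K(X)$ makes sense for any such sum, once an integral representative is chosen.

\section{Sides and Outcomes}
\label{section:outcomes}

The stops of $G^\flat$ describe the play of $G$ when Right is allowed to pass. The precise statement is as follows.

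\begin{lemma}
\label{lemma:pass}
Let $G \in \T$.
\begin{enumerate}
\item[(a)] $L(G^\flat) \geq 0$ if and only if $G$ is a Left end or some $R((G^L)^\flat) \geq 1$.
\item[(b)] $R(G^\flat) \geq 1$ if and only if $G$ is not a Right end, $L(G^\flat) \geq 0$, and every $L((G^R)^\flat) \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on the options say that $\alpha \geq 0$ in (a), and that $\beta \geq 1$ in~(b). If $G^\flat$ is hot, then its stops are $\alpha > \beta$, and both statements follow. If $G^\flat$ is an integer, they follow from (ii) and (iii) of Lemma~\ref{lemma:cold}.
\end{proof}

\begin{theorem}
\label{theorem:bounds}
If $G \in \T$, then $\omega(G^\flat) \leq o(G) \leq \omega(G^\sharp)$. Moreover, $G^\flat \lesssim G^\sharp$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:pass} and induction, Left wins moving first if $L(G^\flat) \geq 0$, and moving second if $R(G^\flat) \geq 1$. This is the first inequality, and the second follows by conjugation.

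Now let $H = G + K(1 - G^\flat)$. Then $H^\flat \approx 1$, so $o(H) = \sL$, and hence $\omega(H^\sharp) = \sL$. That is, $R(G^\sharp - G^\flat + 1) \geq 1$.
\end{proof}

\subsection*{Waiting Games}

Define Left ends $W_n$ by
\[
W_0 = 0; \qquad W_{n+1} = \{\cdot \mid W_n, \one\}.
\]
They are blocking games, with both sides equal to~$0$. Right can use $W_n$ to pass. He can also dispose of it at no net cost, by spending one move to give Left one move.

\begin{theorem}
\label{theorem:waiting}
If $G \in \T$ and $n > \rk(G)$, then
\[
o(G + W_n) = \omega(G^\flat) \qquad\text{and}\qquad o(G + \overline{W_n}) = \omega(G^\sharp).
\]
\end{theorem}

\begin{proof}
By conjugation it suffices to prove the first equality. Theorems \ref{theorem:additive} and~\ref{theorem:bounds} give $o(G+W_n) \geq \omega(G^\flat)$. For the reverse inequality, we prove two statements by induction on~$G$:
\begin{enumerate}
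\item[(1)] If $L(G^\flat) < 0$ and $n \geq \rk(G)$, then Right wins $G + W_n$ moving second.
\item[(2)] If $R(G^\flat) \leq 0$ and $n > \rk(G)$, then Right wins $G + W_n$ moving first.
\end{enumerate}
For (1), Lemma~\ref{lemma:pass}(a) shows that $G$ is not a Left end, and that Left must move to some $G^L + W_n$ with $R((G^L)^\flat) \leq 0$. Right then wins by (2) for~$G^L$.

For (2), Lemma~\ref{lemma:pass}(b) leaves three possibilities. If some $L((G^R)^\flat) < 0$, then Right moves to $G^R + W_n$ and wins by (1) for~$G^R$. If $L(G^\flat) < 0$, then he moves to $G + W_{n-1}$ and wins by (1) for~$G$. Finally, if $G$ is a Right end, then he moves to $G + \one$. Its upper side is $\approx G^\sharp - 1 \leq -1$, so he wins by Theorem~\ref{theorem:bounds}.
\end{proof}

\begin{corollary}
\label{corollary:strong}
Let $\U$ be a universe with $\B \subset \U \subset \T$, and let $G,H \in \T$.
\begin{enumerate}
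\item[(a)] $G$ is Left $\U$-strong if and only if $L(G^\flat) \geq 0$.
\item[(b)] $G^\flat \gtrsim H^\flat$ if and only if $G + K$ is Left $\U$-strong whenever $K \in \U$ and $H + K$ is Left $\U$-strong.
\item[(c)] If $G \geq_\U H$, then $G^\flat \gtrsim H^\flat$ and $G^\sharp \gtrsim H^\sharp$.
\end{enumerate}
The conjugates of (a) and (b) hold for upper sides and Right strongness.
\end{corollary}

\begin{proof}
(a) Suppose that $L(G^\flat) \geq 0$, and let $K \in \U$ be a Left end. Then $K^\flat$ is a nonnegative integer, so $L((G+K)^\flat) \geq 0$, and Left wins $G+K$ moving first. For the converse, take $K = W_n$ with $n$ large.

(b) The forward direction follows from (a) and additivity. For the converse, take $K = K(-G^\flat - 1)$. Then $G+K$ is not Left strong, so neither is $H+K$. By (a), this means that $L(H^\flat - G^\flat) \leq 0$.

(c) Since $\U$ is closed under sums, $G \geq_\U H$ implies the condition in~(b). Applying this also to $\overline{H} \geq_\U \overline{G}$ gives the statement for upper sides.
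\end{proof}

\subsection*{Which Pairs Occur?}

\begin{theorem}
\label{theorem:pairs}
If $X \lesssim Y$ are integral, then some $G \in \D(\onebar)$ has $G^\flat \approx X$ and $G^\sharp \approx Y$.
\end{theorem}

\begin{proof}
Write $[X,Y]$ for any such game, when one exists. We may take $[X,X] = K(X)$, and $[X,Y] = K(X) + [0,Y-X]$. So it suffices to construct $[x,Y]$ for each integer $x \leq R(Y)$. We use induction on the height of~$Y$.

The game $J = \{0,* \mid \one\}$ has sides $-1$ and~$0$. If $Y$ is an integer, we can therefore take $K(Y)$ plus $Y-x$ copies of~$J$.

If $Y$ is hot, then for each Left option $Y^L$ put $x_L = \min(x,R(Y^L))$, and let
\[
G = \Big\{K(x+1),\ [x_L + 1,\,Y^L + 1] \Bigm| [x-1,\,R(Y)-1],\ K(Y^R - 1)\Big\}.
\]
All of these options exist by induction. Since $x_L \leq x \leq R(Y) \leq L(Y^R)$, we have $\alpha(G) = \beta(G) = x$, so $G^\flat = x$. The recursion for $G^\sharp$ uses, up to $\approx$, the sets $\mathscr{A} = \{x, Y^L\}$ and $\mathscr{B} = \{R(Y), Y^R\}$. Now $R(x - Y) = x - L(Y) \leq 0$ and $L(R(Y) - Y) = 0$. So Lemma~\ref{lemma:gift} gives $G^\sharp \approx Y$.
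\end{proof}

This completes the proof of Theorem~\ref{theorem:main}(a)--(d). Together, Corollary~\ref{corollary:strong} and Theorem~\ref{theorem:pairs} give a complete solution of $\B$ as far as strongness is concerned. If we identify blocking games that have the same Left and Right strongness in every sum, we obtain exactly the monoid of pairs $X \lesssim Y$ in~$\I$.

\subsection*{The Mean Value Theorem}

Let $m(X)$ be the mean of a normal-play game, and let $t(X)$ be its temperature, replaced by $0$ if negative. Recall \cite[Chapter II]{Sie13} that $m$ is additive, that $t(X+Y) \leq \max(t(X),t(Y))$, and that
\[
m(X) - t(X) \leq R(X) \leq m(X) \leq L(X) \leq m(X) + t(X).
\]

\begin{theorem}[Mis\`ere Mean Value Theorem]
\label{theorem:mean}
Let $G = G_1 + \cdots + G_k$ be a sum of temperate games. Put
\[
m^\flat = \sum_i m(G_i^\flat), \qquad m^\sharp = \sum_i m(G_i^\sharp),
\]
and let $t$ be the largest temperature of any side of any~$G_i$.
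\begin{enumerate}
\item[(a)] Left wins $G$ moving first if $m^\flat > -1$, and moving second if $m^\flat > t$.
\item[(b)] Right wins $G$ moving first if $m^\sharp < 1$, and moving second if $m^\sharp < -t$.
\item[(c)] Let $n > \rk(G)$. If $m^\flat < -t$, then $o(G + W_n) = \sR$. If $m^\sharp > t$, then $o(G + \overline{W_n}) = \sL$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:additive}, $G^\flat$ has the same stops as $\sum G_i^\flat$. So these stops are integers satisfying
\[
m^\flat - t \leq R(G^\flat) \leq m^\flat \leq L(G^\flat) \leq m^\flat + t,
\]
and likewise for~$G^\sharp$. Now apply Theorems \ref{theorem:bounds} and~\ref{theorem:waiting}.
\end{proof}

The error $t$ does not grow with the number of components. Part (c) shows that the thresholds in (a) and (b) are sharp up to this error, since $W_n$ contributes nothing to $m^\flat$, $m^\sharp$ or~$t$.

\subsection*{$\sP$-Free Games}

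\begin{theorem}
\label{theorem:pfree}
A temperate game is $\sP$-free if and only if $H^\flat \approx H^\sharp$ for every subposition~$H$. In that case the two sides are identical.
\end{theorem}

\begin{proof}
If $H^\flat \approx H^\sharp$, then $o(H) = \omega(H^\flat) \neq \sP$ by Theorem~\ref{theorem:bounds}.

Conversely, let $G$ be $\sP$-free, and assume by induction that each of its options has identical sides. Then the recursions for $G^\flat$ and $G^\sharp$ use the same $\alpha$ and~$\beta$. They agree unless $G$ is not an end and $\alpha < 0 < \beta$. But in that case every $R((G^L)^\sharp) \leq 0$ and every $L((G^R)^\flat) \geq 0$. By Theorem~\ref{theorem:bounds}, every opening move loses, so $G$ is a $\sP$-position, a contradiction.
\end{proof}

Write $\pf(\U)$ for the set of $\sP$-free games in~$\U$.

\begin{corollary}
\label{corollary:pfree}
Let $\U$ be a universe with $\D(\onebar) \subset \U \subset \T$. Then $\pf(\U)$ is closed under addition, and $o(G) = \omega(G^\flat)$ for all $G \in \pf(\U)$. The map $G \mapsto G^\flat$ is an isomorphism of ordered monoids from $\pf(\U)/{\equiv_{\pf(\U)}}$ onto~$\I$.
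\end{corollary}

\begin{proof}
The first two assertions follow from Theorems \ref{theorem:additive}, \ref{theorem:bounds} and~\ref{theorem:pfree}. Hence $G^\flat \gtrsim H^\flat$ implies $G \geq_{\pf(\U)} H$. Each $K(X)$ is $\sP$-free by Theorem~\ref{theorem:pfree}, so the map is onto. Finally, suppose that $G \geq_{\pf(\U)} H$, and let $K = K(-G^\flat - 1)$. Then $o(G+K) = \sR$, so $o(H+K) = \sR$, and therefore $L(H^\flat - G^\flat) \leq 0$.
\end{proof}

For $\E$ and $\B$, closure under addition was proved in \cite{MR22} and~\cite{DMM}, and the quotient is the group studied in~\cite{HMM}. The corollary identifies this group. It also explains the tipping points of a $\sP$-free game $G$: as integers are added, the outcome changes at the two stops of~$G^\flat$.

\section{The Structure of $\T$}
\label{section:structure}

The sides do not determine a game modulo~$\B$. They do, however, contain everything that the proviso needs.

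\begin{theorem}
\label{theorem:comparison}
Let $\U$ be a universe with $\B \subset \U \subset \T$, and let $G,H \in \T$. Then $G \geq_\U H$ if and only if the pair satisfies maintenance and
\[
G^\flat \gtrsim H^\flat, \qquad G^\sharp \gtrsim H^\sharp.
\]
In particular, $\geq_\B$ and $\geq_\T$ agree on~$\T$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{theorem:lns} and Corollary~\ref{corollary:strong}(c). For sufficiency we verify the proviso. If $H$ is a Left end, then $H^\flat \geq 0$, so $L(G^\flat) \geq 0$, and $G$ is Left $\U$-strong. The other half is symmetric. The last assertion follows by induction.
\end{proof}

\subsection*{A Group of Labelled Games}

Unlike the proviso, the new condition is invariant under translation. This allows us to place the whole monoid inside a group.

A \textbf{labelled game} is a finite game tree with an element of $\I \times \I$ attached to each position. Labelled games are added disjunctively, and their labels add. The negative of a labelled game is obtained by exchanging the players and negating the labels. Order $\I \times \I$ componentwise, and define recursively:
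\[
P \succeq 0 \quad\text{if the label of $P$ is nonnegative and every $P^R$ has some $P^{RL} \succeq 0$.}
\]
Write $P \succeq Q$ if $P - Q \succeq 0$, and $P \sim Q$ if also $Q \succeq P$. For $G \in \T$, let $\widehat{G}$ be the tree of~$G$, with each subposition labelled by its pair of sides.

\begin{theorem}
\label{theorem:group}
Labelled games form a partially ordered abelian group modulo~$\sim$. The map $G \mapsto \widehat{G}$ is an embedding of the ordered monoid $\T/{\equiv_\T}$ in this group.
\end{theorem}

\begin{proof}
The mirror strategy gives $P - P \succeq 0$. We claim that
\[
P + Q \succeq 0 \quad\text{and}\quad S - Q \succeq 0 \qquad\text{imply}\qquad P + S \succeq 0.
\]
This is the usual composition of strategies~\cite{Joy}, and we use induction on the total size of the three trees. The label of $P+S$ is a sum of two nonnegative labels. By symmetry, suppose that Right moves to $P^R + S$, and consider Left's reply in $P^R + Q$.

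If it is $P^{RL} + Q \succeq 0$, then $P^{RL} + S \succeq 0$ by induction. Otherwise it is $P^R + Q^L \succeq 0$, and we consider her reply to Right's move from $S - Q$ to $S - Q^L$. If that reply is $S^L - Q^L \succeq 0$, then $P^R + S^L \succeq 0$ by induction. Otherwise it is $S - Q^{LR} \succeq 0$. We then regard $P^R + Q^{LR}$ as a Right option of $P^R + Q^L$, and continue in the same way. Since $Q$ is finite, Left eventually replies in $P^R$ or in~$S$, which proves the claim.

The claim shows that $\succeq$ is transitive and, taking $Q = 0$, that it is compatible with addition. So we obtain a partially ordered group. The map $G \mapsto \widehat{G}$ is additive by Theorem~\ref{theorem:additive}. The recursive definition of $\widehat{G} - \widehat{H} \succeq 0$ is exactly the criterion of Theorem~\ref{theorem:comparison}.
\end{proof}

In particular, the order on $\T$ is cancellative. Cancellation in mis\`ere universes has been studied before (see the references in~\cite{DMM}), and what we claim here is the explicit group, not priority for the cancellation law.

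If $G \in \T$ is $\sP$-free, then the labelled game of $\overline{G}$ is $-\widehat{G}$, by Theorem~\ref{theorem:pfree}. Hence
\[
G + \overline{G} \equiv_\T 0 \qquad\text{for all } G \in \pf(\T).
\]

\subsection*{Invertible Approximations}

The lower side can be lifted from $\I$ to $\T$ itself. By conjugation, so can the upper side.

\begin{theorem}
Modulo $\T$, every $G \in \T$ has a greatest invertible lower bound $G^\downarrow$, which may be taken $\sP$-free. The map $G \mapsto G^\downarrow$ is an order-preserving homomorphism. Consequently, the invertible games are those equivalent to $\sP$-free games, and they form a direct factor of $\T/{\equiv_\T}$.
\end{theorem}

\begin{proof}
Let $\pi$ be the operation that replaces every label $(X,Y)$ by $(X,X)$. It commutes with sums and negatives, and it preserves the relation $P \succeq 0$. Since lower sides are at most upper sides, the mirror strategy gives $\widehat{G} \succeq \pi\widehat{G}$. We construct, by induction, a game $G^\downarrow \in \pf(\T)$ whose labelled game is $\sim \pi\widehat{G}$.

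Let $G' = \{(G^L)^\downarrow \mid (G^R)^\downarrow\}$. Both sides of each option of $G'$ are $\approx$ the lower side of the corresponding option of~$G$. So $G'$ has the same $\alpha$ and $\beta$ as~$G$, and $(G')^\flat \approx G^\flat$; in the hot case this uses Lemma~\ref{lemma:gift}. As in the proof of Theorem~\ref{theorem:pfree}, the two sides of $G'$ agree unless $G$ is not an end and $\alpha < 0 < \beta$. If they agree, take $G^\downarrow = G'$. It is temperate and $\sP$-free, and pairing off the options gives the required equivalence.

In the remaining case $G^\flat = \alpha < 0$. Put
\[
E = \{(G^L)^\downarrow \mid \cdot\}, \qquad F = \{E \mid \cdot\}, \qquad G^\downarrow = \{(G^L)^\downarrow \mid (G^R)^\downarrow, F\}.
\]
These games have both sides equal to $\alpha$, $\alpha - 1$ and $\alpha$, respectively, so they are temperate and $\sP$-free. When we compare the labelled game of $G^\downarrow$ with $\pi\widehat{G}$, the only unpaired move is Right's move to~$F$. Left answers it by moving to~$E$. Indeed $\widehat{E} \succeq \pi\widehat{G}$, since the two have the same label and equivalent Left options, and $E$ has no Right option. This completes the construction.

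By Theorem~\ref{theorem:group}, the map $G \mapsto G^\downarrow$ is additive and monotone modulo~$\T$, and $G \geq_\T G^\downarrow$. Suppose that $H + H' \equiv_\T 0$. Then also $H^\downarrow + (H')^\downarrow \equiv_\T 0$, and in a partially ordered group this forces $H \equiv_\T H^\downarrow$. So every invertible lower bound $H$ of $G$ satisfies $G^\downarrow \geq_\T H^\downarrow \equiv_\T H$. Finally, the map $G \mapsto (G^\downarrow,\ G + \overline{G^\downarrow})$ identifies $\T/{\equiv_\T}$ with the product of its invertible subgroup and the submonoid $\{G : G^\downarrow \equiv_\T 0\}$.
\end{proof}

\subsection*{Maximality}

\begin{theorem}
\label{theorem:maximal}
Let $\U \supset \B$ be a universe that is not contained in~$\T$. Then there is a Left end $G \in \U$ such that, for all large~$n$, Left wins $G + W_n$ moving first but loses $G + \one + \onebar + W_n$ moving first.
\end{theorem}

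\begin{proof}
Choose $G \in \U \setminus \T$ of least height. Its options are temperate, so $G$ is an end with a side of the wrong sign. After conjugating, we may assume that it is a Left end. Applying Theorem~\ref{theorem:bounds} to its options gives $G^\flat \leq G^\sharp$, so $G^\flat = \beta(G) < 0$. Thus some $G^R$ satisfies $L((G^R + \onebar)^\flat) < 0$.

Left wins $G + W_n$ moving first, because it is a Left end. In $G + \one + \onebar + W_n$, her only move is to $G + \onebar + W_n$. Right replies to $G^R + \onebar + W_n$, which he wins for large $n$ by Theorem~\ref{theorem:waiting}.
\end{proof}

Since $(\one + \onebar)^\flat = 0$, no extension of the lower side to such a universe can satisfy (a) and (c) of Theorem~\ref{theorem:main}. This finishes the proof of that theorem.

Theorem~\ref{theorem:maximal} also shows that $\one + \onebar \not\equiv_\U 0$. In any universe, an inverse is necessarily the conjugate \cite[Theorem 3.7]{DY}. So $\T$ is the largest universe containing $\B$ in which $\one$ is invertible. It is also the largest such universe in which all $\sP$-free games are invertible.

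\section{Mis\`ere \textsc{Cutcake} and \textsc{Domineering}}
\label{section:examples}

In \textsc{Cutcake} \cite{BCG}, Left cuts a rectangle along a vertical grid line, and Right cuts along a horizontal one. The game is cold in normal play, but the small cakes below are hot in mis\`ere play. In the table, $m \times n$ means $m$ rows and $n$ columns, and sides are given up to~$\approx$.

\begin{center}
\begin{tabular}{l|c|c}
$G$ & $G^\flat$ & $G^\sharp$ \\ \hline
\textsc{Cutcake} $m \times 1$ & $m-1$ & $m-1$ \\
\textsc{Cutcake} $2 \times 2$ & $\pm 1$ & $\pm 1$ \\
\textsc{Cutcake} $3 \times 2$ & $\{3 \mid \pm 1\}$ & $\{3 \mid \pm 1\}$ \\
\textsc{Domineering} $1 \times n$ & $\lfloor (n+1)/3 \rfloor$ & $\lfloor (n+1)/3 \rfloor$ \\
\textsc{Domineering} $2 \times 2$ & $-2$ & $2$
\end{tabular}
\end{center}

The entry for a $1 \times n$ strip is the least number of dominoes with which Right can exhaust it. The game $\{3 \mid \pm 1\}$ has mean $3/2$ and temperature $3/2$.

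Consider a sum of $p$ cakes of size $3 \times 2$ and $q$ \textsc{Domineering} boards of size $2 \times 2$. It is not $\sP$-free when $q > 0$. Nevertheless, Theorem~\ref{theorem:mean} applies with $m^\flat = 3p/2 - 2q$ and $t \leq 3/2$. So Left wins moving first whenever $3p - 4q \geq -1$, and she wins regardless of who starts whenever $3p - 4q \geq 4$.

\section{What's Next?}
\label{section:next}

\subsection*{Between the Sides}

The theory does not determine $o(G)$ when $\omega(G^\flat) \neq \omega(G^\sharp)$, and the gap between the two means can grow linearly with the number of components. This reflects a real feature of mis\`ere play.

For example, take $n$ copies of $*$ together with $\mathbf{k}$, where $0 \leq k \leq n$. The sides are $-n-k$ and $n-k$. Left can win only if all $n+k$ moves are played, and she can ensure that they are by playing $\mathbf{k}$ first. So the outcome is $\sN$ if $n+k$ is even, and $\sP$ if it is odd. It alternates all the way up to the threshold $k = n$ given by the upper side.

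\begin{openproblem}
For $G \in \T$, let $k_n$ be the largest integer $k$ such that Left wins $n \cdot G + K(-k)$ moving first. Theorem~\ref{theorem:mean} places every limit point of $k_n/n$ between $m(G^\flat)$ and $m(G^\sharp)$. When does the limit exist?
\end{openproblem}

\subsection*{Smaller Universes}

The outcome bounds hold for every sum of dead-ending games, but the sharpness results use the games $W_n$, which are not dead-ending. In fact, the sides are not monotone modulo~$\E$. The game $G = \{0,* \mid *\}$ has $G^\flat = -1$. Yet $G \geq_\E 0$ by Theorem~\ref{theorem:lns}, since Left wins $G$ by moving to~$*$, and wins $G + K$ by moving to $K$ whenever $K$ is a nonzero Left end of~$\E$. We do not know whether strongness in $\E$ has a comparably simple additive description.

\subsection*{Is Mis\`ere Play a Part of Normal Play?}

Lurie \cite{Lur} proved that every partially ordered abelian group embeds in the class of transfinite normal-play games. By Theorem~\ref{theorem:group}, the blocking games modulo $\B$ therefore form an ordered submonoid of that class. This embedding is not explicit, and it would be interesting to know whether finite games suffice.

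\begin{openproblem}
Does $\B/{\equiv_\B}$ embed, as an ordered monoid, in the group of short normal-play games?
\end{openproblem}

\end{document}
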